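\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newtheorem{examples}[definition]{Examples}
\newtheorem{remarks}[definition]{Remarks}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{main}{Main theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\dx}{\,d^{\times}}
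\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\renewcommand\theenumi{\alph{enumi}}
\renewcommand\labelenumi{\rm\theenumi)}

\begin{document}

\begin{center}
{\Large\bf Singular multi-filtrations, crossed products by $(\R_+^*)^k$\\ and operators of order zero}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

We consider a Lie groupoid with compact unit space whose algebroid carries $k$ weighted filtrations of finite type, which may be singular and need not commute. The group $(\R_+^*)^k$ acts on the associated adiabatic $C^*$-algebra. We show that the crossed product of the largest ideal $J$ on which this action is integrable is isomorphic to $\Psi\otimes\cK$, where $\Psi$ is the algebra of order zero operators obtained by averaging. Moreover, $J$ is a twisted crossed product of $\Psi$ by $\R^k$. The twist is trivial for $k=1$, and in general cannot be removed for $k=2$.

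\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

A pseudodifferential operator is a superposition, over all scales, of smoothing operators. Debord and Skandalis \cite{DS} turned this principle into a statement about $C^*$-algebras. For a Lie groupoid $G$, they wrote the operators of order $0$ as integrals $\int_0^\infty f_t\,dt/t$, where $f$ lies in an ideal of the convolution algebra of the adiabatic groupoid. For the closure $J(G)$ of this ideal, they obtained a Morita equivalence between $J(G)\rtimes\R_+^*$ and $\Psi^*(G)$, and an isomorphism $J(G)\simeq\Psi^*(G)\rtimes\R$. Coefficients were added in \cite{DS2}.

Deformation groupoids have since been used to define new calculi. Van Erp and Yuncken \cite{vEY} treated manifolds filtered by subbundles. For these, the Morita equivalence is due to Ewert \cite{Ew} and the crossed product decomposition to Cren \cite{Cr}. Both use a stratification of the dual of a graded nilpotent group by subsets on which the dilations act freely and properly.

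Androulidakis, Mohsen and Yuncken \cite{AMY} built a calculus for arbitrary weighted H\"ormander vector fields, where the filtration may be singular. Le Breton \cite{LB} constructed the deformation groupoid of a singular filtration on a general Lie groupoid. Mohsen \cite{Mo} introduced a calculus with several parameters. In the proof of \cite[Theorem 5.4.4]{Mo}, he shows that its algebra of order zero symbols is Morita equivalent to \emph{an ideal} of a crossed product by $(\R_+^*)^k$. To our knowledge, an equivalence with the whole crossed product was not available for singular filtrations, even with one parameter, nor for several non-commuting filtrations such as those of flag varieties \cite{Yu}.

We prove such an equivalence in all these geometric situations. The data is a \emph{$k$-filtration} of the algebroid of $G$ (Definition \ref{filt}); any $k$ weighted H\"ormander systems define one, with no condition relating them. Put $\Gamma=(\R_+^*)^k$ and let $d^\times t$ be its Haar measure. The rescaled flows of the filtration generate a $C^*$-algebra $A$ of families $(f_t)_{t\in\Gamma}$ in $C^*(G)$, on which $\Gamma$ acts by translation. The smooth families with a cancellation in each parameter form an algebra $\cJ$. Its closure $J$ is the largest ideal of $A$ on which the action is integrable, and contains $J_0=C_0(\Gamma)\otimes C^*(G)$.

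\begin{main}
Let $G$ be a Lie groupoid with compact unit space, endowed with a $k$-filtration.
\begin{enumerate}
\item For $f\in\cJ$, the integral $\int_\Gamma f_t\dx t$ converges strictly. The closure $\Psi$ of the set of these integrals is a unital $C^*$-algebra containing $C^*(G)$ as an ideal.
\item The completion $\cE$ of $\cJ$ for $\langle f|g\rangle=\int_\Gamma f_t^*g_t\dx t$ is a Morita equivalence between $J\rtimes\Gamma$ and $\Psi$, and $\cE\simeq L^2(\R^k)\otimes\Psi$. The exact sequence
$$0\to J_0\rtimes\Gamma\to J\rtimes\Gamma\to(J/J_0)\rtimes\Gamma\to0$$
is isomorphic to the tensor product with $\cK$ of
$$0\to C^*(G)\to\Psi\to\Psi/C^*(G)\to0.$$
\item There is a continuous twisted action $(\beta,w)$ of $\R^k$ on $\Psi$ and an isomorphism $J\simeq\Psi\rtimes_{\beta,w}\R^k$ carrying the action of $\Gamma$ to the dual action. If $k=1$, then $w=1$.
\item There is a $2$-filtration of the Heisenberg group for which $J$ is not equivariantly isomorphic to any untwisted crossed product by $\R^2$.
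\end{enumerate}
\end{main}

For $k=1$ and all weights equal to $1$, we recover the isomorphisms of \cite{DS} (Remark \ref{compare}.a).

A stratification argument is not available here: in the example of d), the action of $\Gamma$ on the spectrum of $J$ is not even free. We use instead the following observation. Rieffel's theory of proper actions \cite{Ri,BE} makes $\Psi$ Morita equivalent to an ideal of $J\rtimes\Gamma$. A Calder\'on reproducing formula shows that $\Psi$ is unital, so this ideal is determined by a projection. It is therefore invariant under the connected dual group, and this forces it to be everything. The argument is abstract (Proposition \ref{sat}) and applies to any Rieffel proper action of $\Gamma$ with unital fixed point algebra. The unit of $\Psi$ also yields unitaries of imaginary order, without any hypoelliptic operator.

The analytic input is an almost orthogonality estimate, which we prove in the norm of $C^*(G)$. For $L^2$ spaces, estimates of this kind belong to the theory of singular Radon transforms of Christ, Nagel, Stein and Wainger \cite{CNSW}, extended to several parameters by Street and Stein \cite{St,SS}. We borrow from them our hypotheses on the filtration and the idea that high powers of $FF^*$ are smoothing. The integral formula and the module $\cE$ come from \cite{DS}, and the exponential charts from \cite{AS,AMY}. Spectral subspaces of proper actions, which underlie c), were studied by Exel \cite{Ex}.

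The plan is the following.
\begin{itemize}
\item Section 1 introduces $k$-filtrations and their rescaled flows.
\item Section 2 constructs $\cJ$, proves almost orthogonality and deduces a).
\item Section 3 constructs $\cE$ and proves b), c) and d).
\end{itemize}

\textbf{Remark on the general setting.} \emph{Groupoids are Hausdorff and second countable, and $C^*(G)$ is the full or the reduced algebra. We take the integral formula of a) as the definition of $\Psi$. We verify that it gives a previously defined calculus only in the setting of \cite{DS}; no comparison with the calculi of \cite{AMY,Mo} is used or proved.}

\section{Multi-filtered groupoids}

\subsection{Main notation}

Let $G$ be a Lie groupoid with compact unit space $M$ and algebroid $\gA G$. We write $C_c^\infty(G)$ for its convolution algebra of half densities, and $B=C^*(G)$. Functions on $M$ are multipliers of $B$.

A section $X$ of $\gA G$ extends to a complete right invariant vector field on $G$. Let $L_X$ be the corresponding Lie derivative on half densities, and $e^X$ the pull-back by the flow at time one. Then $e^X$ is a unitary multiplier of $B$ preserving $C_c^\infty(G)$. For $a\in C^\infty(M)$, let $X(a)$ be the derivative of $a$ along the anchor of $X$, and let $\phi_X$ be the time one flow of this anchor. On $C_c^\infty(G)$ we have $L_X^*=-L_X$ and
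\begin{equation}\label{rules}
[L_X,a]=X(a),\qquad L_{aX}=aL_X+\tfrac12X(a),\qquad e^Xae^{-X}=a\circ\phi_X .
\end{equation}
Also $e^XL_Ye^{-X}=L_{\Ad(e^X)Y}$, where $\Ad(e^X)Y$ is the pull-back of $Y$ and $\frac d{d\sigma}\Ad(e^{\sigma X})Y=\Ad(e^{\sigma X})[X,Y]$. If a multiplier $S$ preserves $C_c^\infty(G)$, then
\begin{equation}\label{lip}
\|(e^{\sigma X}-1)S\|\le|\sigma|\,\|L_XS\|.
\end{equation}

The unit of $\Gamma$ is denoted by $\one$. For $t\in\Gamma$ and $z\in\mathbb C^k$, we put $t^z=\prod_\mu t_\mu^{z^\mu}$ and $|\log t|=\max_\mu|\log t_\mu|$. The set $\N^k$ is ordered componentwise.

\subsection{Filtrations with $k$ parameters}

\begin{definition}\label{filt}
Let $X_1,\dots,X_q$ be sections of $\gA G$ with degrees $d_j=(d_j^1,\dots,d_j^k)\in\N^k\setminus\{0\}$. Put $\cF^d=\sum_{d_j\le d}C^\infty(M)X_j$. We call $X_j$ \emph{pure} if $d_j$ has only one nonzero component. The list $(X_j,d_j)$ is a \emph{$k$-filtration} if:
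\begin{itemize}
\item[(F1)] $[X_i,X_j]\in\cF^{d_i+d_j}$ for all $i,j$;
\item[(F2)] the $X_j$ span every fiber of $\gA G$;
\item[(F3)] every $X_j$ is a $C^\infty(M)$-linear combination of brackets $[X_{i_1},[\dots,X_{i_n}]]$ of pure sections, with $n\ge1$ and $d_{i_1}+\dots+d_{i_n}\le d_j$.
\end{itemize}
\end{definition}

No rank is assumed to be constant. For $k=1$, condition (F3) is automatic.

\begin{examples}
\begin{enumerate}
\item Take $k$ finite families of sections with positive integer weights, each satisfying H\"ormander's condition. Give a section of weight $v$ in the $\mu$-th family the degree $v$ times the $\mu$-th basis vector. Choose $N_0$ larger than all weights, such that in each family the brackets of weight $\le N_0$ span $\gA G$. The iterated brackets of sections from all the families with degree in $[0,N_0]^k$ form a $k$-filtration. Indeed, $\cF^d$ contains all sections as soon as some $d^\mu\ge N_0$.
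\item Let $M$ be the complete flag variety of a complex semisimple group of rank $k$, and $G=M\times M$. A positive root $d$, written in the basis of simple roots, defines the homogeneous subbundle of $TM$ spanned by the root directions $\le d$. Choose spanning sections of each of these bundles and give them degree $d$. This is a $k$-filtration. Its pure sections are tangent to the $k$ fibrations given by the simple roots (cf.\ \cite{Yu}).
\end{enumerate}
\end{examples}

\subsection{The rescaled flows}

Fix a $k$-filtration. For $t\in\R_+^k$ and $u\in\R^q$, put
$$T_j=T_j(t)=t^{d_j}X_j,\qquad u\cdot T=\sum u_jT_j,\qquad E(u,t)=e^{u\cdot T},\qquad t^du=(t^{d_j}u_j)_j.$$
By (F1), there are $c_{ij}^l\in C^\infty(M)$, vanishing unless $d_l\le d_i+d_j$, such that
\begin{equation}\label{struct}
[T_i,T_j]=\sum_l c_{ij}^l\,t^{d_i+d_j-d_l}\,T_l .
\end{equation}

\begin{lemma}\label{matrices}
There are smooth matrix valued functions $m,b$ on $M\times\R^q\times\R_+^k$ such that:
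\begin{enumerate}
\item $\Ad(E(u,t))T_i=\sum_lm_{il}T_l$, and $\partial_{u_i}E=L_{V_i}E$ with $V_i=\sum_lb_{il}T_l$;
\item if $d_i^\mu>0=d_l^\mu$, then $m_{il}$ and $b_{il}$ vanish on $\{t_\mu=0\}$;
\item for some $\varepsilon_0>0$, the matrix $b$ is invertible on $\U=\{(x,u,t);\ |t^{d_j}u_j|<\varepsilon_0\text{ for all }j\}$.
\end{enumerate}
\begin{proof}
By \eqref{struct}, $[u\cdot T,T_i]=\sum_lC_{il}T_l$ with $C$ smooth on $M\times\R^q\times\R^k_+$. At a point $x$, the vectors $\Ad(e^{\sigma u\cdot T})T_i$ solve the linear differential system in $\sigma$ with matrix $C(\phi_{\sigma u\cdot T}(x),u,t)$. Let $m$ be the fundamental solution at $\sigma=1$, and put $b(x,u,t)=\int_0^1m(x,\sigma u,t)\,d\sigma$. Duhamel's formula gives a).

For $t\in\Gamma$ we have $C_{il}(x,u,t)=t^{d_i-d_l}C_{il}(x,t^du,\one)$. The same relation then holds for $m$ and $b$, which gives b). It also gives $\det b(x,u,t)=\det b(x,t^du,\one)$, for all $t\in\R_+^k$ by continuity. Since $b(x,0,\one)$ is the identity, c) follows.
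\end{proof}
\end{lemma}

\section{The adiabatic algebra and operators of order zero}

\subsection{The algebra $\cA$ and the ideal $\cJ$}

For $a\in C_c^\infty(\U)$ and $t\in\Gamma$, put
$$Q(a)_t=\int_{\R^q}a(\cdot,u,t)\,E(u,t)\,du .$$
By (F2) and Lemma \ref{matrices}.c), the map $(x,v)\mapsto\exp(\sum v_jX_j)x$ is a submersion to $G$ for $\max|v_j|<\varepsilon_0$. Hence $Q(a)_t$ lies in $C_c^\infty(G)$ and depends smoothly on $t$. Its norm is at most $\int\sup_x|a|\,du$, so $Q(a)\in C_b(\Gamma,B)$. By \eqref{rules}, $Q(a)^*$ is again of the form $Q(a')$.

\begin{definition}
Let $\cA_0=C_c^\infty(G\times\Gamma)$, and let $\cA\subset C_b(\Gamma,B)$ be the $*$-algebra generated by $\cA_0$ and the $Q(a)$. Put
$$\cJ_\mu=t_\mu\cA+\sum_{j;\ d_j^\mu>0}L_{T_j}\cA,\qquad\cJ=\bigcap_{\mu=1}^k\cJ_\mu .$$
Let $A$, $J$, $J_0$ be the closures of $\cA$, $\cJ$, $\cA_0$ for the norm $\|f\|=\sup_t\|f_t\|$. We write $\alpha_\lambda(f)_t=f_{\lambda t}$ for $\lambda\in\Gamma$, and $\partial_\mu=t_\mu\,\partial/\partial t_\mu$.
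\end{definition}

Note that $\cA_0$ is an ideal of $\cA$, and that every element of $\cA$ vanishes outside some cube $]0,R]^k$. The change of variables $u\mapsto\lambda^du$ shows that $\cA$ is invariant under $\alpha$.

\begin{proposition}\label{algebra}
\begin{enumerate}
\item The algebra $\cA$ is stable under left and right multiplication by the $L_{T_j}$ and by $C^\infty(M\times\R_+^k)$.
\item Each $\cJ_\mu$ is an invariant $*$-ideal of $\cA$ containing $\cA_0$ and $\partial_\mu\cA$. In particular, $\alpha$ is a continuous action on $A$ and $\partial_\mu\cJ\subset\cJ$.
\item There is $\rho=\rho^*\in\cJ$ such that $\int_{[\varepsilon,\infty[^k}\rho_t\dx t\to1$ strictly as $\varepsilon\to0$.
\end{enumerate}
\begin{proof}
a) It suffices to multiply $Q(a)$ on the left, and the case of functions is clear. On $\U$, write $T_l=\sum_ib^{li}V_i$ with $(b^{li})=b^{-1}$. By \eqref{rules} and an integration by parts,
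$$L_{T_l}Q(a)=Q\Big(T_l(a)+\sum_i\big(\tfrac12aV_i(b^{li})-\partial_{u_i}(ab^{li})\big)\Big).$$

b) Clearly $\cJ_\mu$ is an invariant right ideal containing $\cA_0$. For a smooth real function $c$ on $\U$, \eqref{rules} gives
\begin{equation}\label{move}
\int a\,L_{cT_l}E\,du=L_{T_l}Q(ac)+Q\big(\tfrac12aT_l(c)-T_l(ac)\big).
\end{equation}
This lies in $\cJ_\mu$ if $d_l^\mu>0$, since $T_l$ is then divisible by $t_\mu$. It also lies in $\cJ_\mu$ if $c$ vanishes on $\{t_\mu=0\}$. Now
$$Q(a)L_{T_j}=\sum_l\int aL_{m_{jl}T_l}E\,du,\qquad
\partial_\mu Q(a)=Q(\partial_\mu a)+\sum_{i,l}d_i^\mu\int u_ia\,L_{b_{il}T_l}E\,du .$$
By Lemma \ref{matrices}.b) and \eqref{move}, the first expression lies in $\cJ_\mu$ when $d_j^\mu>0$, and the second always does. The first fact shows that $\cJ_\mu$ is a left ideal and contains $\cA L_{T_j}$ for $d_j^\mu>0$, hence is self-adjoint. The second and the Leibniz rule give $\partial_\mu\cA\subset\cJ_\mu$. Finally $\partial_\mu\cJ_\nu\subset\cJ_\nu$, because $\partial_\mu T_j=d_j^\mu T_j$.

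c) Take $\chi\in C_c^\infty(\R_+^k)$ real with $\chi(0)=1$, and $a_0\in C_c^\infty(\R^q)$ real and even, with integral $1$ and small support. Then $\varphi=Q(a_0\chi)$ is self-adjoint and bounded, and $\varphi_t\to1$ strictly as $t\to0$. Put $\rho=(-1)^k\partial_1\cdots\partial_k\varphi$. The $\partial_\mu$ commute, so $\rho\in\cJ$ by b). The integral in the statement equals $\varphi_{(\varepsilon,\dots,\varepsilon)}$.
\end{proof}
\end{proposition}

\subsection{Almost orthogonality}

We have to compare $f_t$ and $g_s$ when some components of $t$ are larger than those of $s$ and others are smaller. At the scale $r=\max(t,s)$, each pure direction is then regularized by one of the two factors. The next lemma shows that this regularizes all directions.

Fix an even function $\psi\ge0$ in $C_c^\infty(]-1,1[)$ with integral $1$. For $r\in\Gamma$, let $Y_1,\dots,Y_p$ be the sections $T_j(r)$ with $X_j$ pure, in any order. For $0<\delta\le1$, put
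$$S_i=\int\psi(v)\,e^{\delta vY_i}\,dv,\qquad F=S_1\cdots S_p .$$
The $S_i$ are self-adjoint contractions. Let $N=\max_j\sum_\mu d_j^\mu$.

\begin{lemma}\label{uncertain}
There is $\kappa\in\,]0,1]$ with the following property. For every $R>0$ there is $C$ such that
$$\|(e^{\sigma T_j(r)}-1)F\|\le C\delta^\kappa$$
for all $j$, all $r\in\,]0,R]^k$, all $\delta\in\,]0,1]$ and all $|\sigma|\le\delta^{N+2}$.
\begin{proof}
We may fix the order of the $Y_i$ and assume that $\delta$ is small. Call a function \emph{tame} if it is smooth in all its variables, up to $r\in\R_+^k$ and $\delta=0$.

Let $\gn$ be the free nilpotent Lie algebra of step $N$ on generators $y_1,\dots,y_p$. Choose a basis $(z_I)$ of $\gn$ made of iterated brackets, with lengths $|I|\le N$. Let $Z_I$ be the same brackets of the $Y_i$. By \eqref{struct} and (F3), the $Z_I$ and the $T_j(r)$ are combinations of each other with tame coefficients.

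\emph{Step 1: choice of a word.} For a word $(i_1,\dots,i_\ell)$ and $v\in\R^\ell$, put
$$w_h(v)=e^{v_1\ad y_{i_1}}\cdots e^{v_{h-1}\ad y_{i_{h-1}}}y_{i_h}=\sum_Iw_{hI}(v)z_I\qquad(1\le h\le\ell).$$
The polynomial $w_{hI}$ is homogeneous of degree $|I|-1$. Choose the word and $v$ so that the span $\mathfrak s$ of the $w_h(v)$ has maximal dimension. Appending letters to the word does not enlarge $\mathfrak s$. Differentiating at $0$ in the new variables, we see that $\mathfrak s$ contains the image of every iterated bracket under the automorphism $e^{v_1\ad y_{i_1}}\cdots e^{v_\ell\ad y_{i_\ell}}$. Hence $\mathfrak s=\gn$.

Any word is a subword of $(1,\dots,p,p,\dots,1)$ repeated $n$ times, for a sufficiently large power $n$ of $2$, and the extra variables may be set to $0$. From now on we use this repeated word. There is then a set $H$ of $\dim\gn$ indices such that $\Delta(v)=\det(w_{hI}(v))_{h\in H,\,I}$ is a nonzero polynomial. Moreover
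$$(FF^*)^n=\int\Phi(v)\,\gamma(\delta v)\,dv,\qquad\Phi(v)=\prod_h\psi(v_h),\qquad\gamma(v)=e^{v_1Y_{i_1}}\cdots e^{v_\ell Y_{i_\ell}} .$$

\emph{Step 2: Taylor expansion.} We have $\partial_{v_h}[\gamma(\delta v)]=L_{W_h}\gamma(\delta v)$, where
$$W_h=\delta\,\Ad(e^{\delta v_1Y_{i_1}})\cdots\Ad(e^{\delta v_{h-1}Y_{i_{h-1}}})\,Y_{i_h}.$$
The Taylor polynomial of $W_h$ of degree $N$ in $\delta$ is $\sum_Iw_{hI}(v)\delta^{|I|}Z_I$. Indeed, it involves only brackets of length $\le N$, which are expressed in the basis $(z_I)$ by identities valid in every Lie algebra. By Lemma \ref{matrices}.a) and \eqref{struct}, the operators $\Ad(e^{vY_i})$ and $\ad Y_i$ preserve tame combinations of the $T_j(r)$. The integral remainder is thus $\delta^{N+1}$ times a tame combination of the $Z_I$. Therefore
\begin{equation}\label{taylor}
W_h=\sum_I\big(w_{hI}(v)+\delta R_{hI}\big)\,\delta^{|I|}Z_I,\qquad R_{hI}\text{ tame.}
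\end{equation}

\emph{Step 3: integration by parts.} Take a smooth function $\theta:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Write $\Phi=\Phi'+\Phi''$ with $\Phi''=\Phi\,\theta(\delta^{-1/2}\Delta)$. In a cube, the set where a nonzero polynomial is at most $\eta$ in modulus has measure bounded by a constant times a positive power of $\eta$. Hence $\|\Phi''\|_1\le C\delta^{\kappa_0}$ for some $\kappa_0\in\,]0,1]$.

On the support of $\Phi'$ we have $|\Delta|\ge\delta^{1/2}$. There, the determinant of $(w_{hI}+\delta R_{hI})_{h\in H,\,I}$ has modulus at least $\delta^{1/2}/2$ for small $\delta$. Solving \eqref{taylor} by Cramer's rule, we find $T_j(r)=\sum_{h\in H}c_hW_h$. The $c_h$ are $O(\delta^{-N-1/2})$, and their first derivatives in $(x,v)$ are $O(\delta^{-N-1})$. By \eqref{rules},
$$L_{T_j(r)}\int\Phi'\gamma(\delta v)\,dv=\sum_{h\in H}\int\Big(\tfrac12\Phi'W_h(c_h)-\partial_{v_h}(\Phi'c_h)\Big)\gamma(\delta v)\,dv .$$
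Since $\nabla\Phi'=O(\delta^{-1/2})$, this has norm $O(\delta^{-N-1})$. Put $K=e^{\sigma T_j(r)}-1$. By \eqref{lip},
$$\|K(FF^*)^n\|\le C(|\sigma|\delta^{-N-1}+\delta^{\kappa_0})\le C'\delta^{\kappa_0}.$$
Finally $\|KF\|^2\le2\|KFF^*\|$ and $\|K(FF^*)^{i}\|^2\le2\|K(FF^*)^{2i}\|$ for all $i$. The lemma follows with $\kappa=\kappa_0/2n$.
\end{proof}
\end{lemma}

\begin{theorem}\label{orth}
There is $\epsilon>0$ such that, for $f\in\cJ_\mu$ and $g\in\cA$, we have $\|f_t^*g_s\|\le C(t_\mu/s_\mu)^\epsilon$ with $C$ independent of $s,t\in\Gamma$. Consequently, putting $\omega(\lambda)=e^{-\epsilon|\log\lambda|}$, for all $f,g\in\cJ$ there is $C$ such that
\begin{equation}\label{ao}
\|f_tg_s\|\le C\,\omega(t/s).
\end{equation}
\begin{proof}
We may assume that $s,t\in\,]0,R]^k$ and $\tau=t_\mu/s_\mu\le1$. If $f\in t_\mu\cA$, then $\|f_t\|\le Ct_\mu\le CR\tau$. So let $f=L_{T_j}f'$ with $f'\in\cA$ and $d_j^\mu>0$. Put $r=\max(t,s)$, componentwise, and $\delta=\tau^{1/(N+2)}$.

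For each pure $X_i$, the section $T_i(r)$ equals $T_i(t)$ or $T_i(s)$. List those of the first kind first, so that $F=F'F''$. By Proposition \ref{algebra}.a) and \eqref{lip}, each factor $S$ of $F'$ satisfies $\|f_t^*(S-1)\|\le C\delta$, and each factor $S$ of $F''$ satisfies $\|(S-1)g_s\|\le C\delta$. Telescoping the two products gives
$$\|f_t^*g_s-f_t^*Fg_s\|\le C\delta .$$
Put $\eta=\delta^{\kappa/2}$. Since $L_{T_j}^2f'$ is bounded, Taylor's formula gives $f_t=\eta^{-1}(e^{\eta T_j(t)}-1)f'_t+O(\eta)$. Now $\eta T_j(t)=\sigma T_j(r)$ with $\sigma=\eta\,(t/r)^{d_j}\le\tau=\delta^{N+2}$. Lemma \ref{uncertain} yields
$$\|f_t^*F\|\le C(\eta+\eta^{-1}\delta^\kappa)=2C\delta^{\kappa/2}.$$
This proves the first claim with $\epsilon=\kappa/(2N+4)$. For \eqref{ao}, choose $\mu$ realizing $|\log(t/s)|$ and apply the first claim to $f_tg_s$ or to its adjoint.
\end{proof}
\end{theorem}

\subsection{Operators as integrals}

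For $f\in\cJ$ and $\xi\in\R^k$, we consider
$$P_f(\xi)=\int_\Gamma t^{i\xi}f_t\dx t,\qquad P_f=P_f(0).$$
Say that $f$ is \emph{controlled by} $C_0$ if $\|f_t^*f_s\|$ and $\|f_tf_s^*\|$ are at most $C_0\,\omega(t/s)$. By \eqref{ao}, every $f\in\cJ$ is controlled by some constant.

\begin{lemma}\label{products}
\begin{enumerate}
\item The integral $P_f(\xi)$ converges strictly and is strictly continuous in $\xi$. If $f$ is controlled by $C_0$, then $\|P_f(\xi)\|\le c\,C_0^{1/4}\|f\|^{1/2}$, where $c=\int\omega^{1/4}\dx\lambda$.
\item Let $f^0,\dots,f^n\in\cJ$. For $\lambda\in\Gamma^n$, put $h^\lambda=f^0\alpha_{\lambda_1}(f^1)\cdots\alpha_{\lambda_n}(f^n)$. For each $\xi$, the map $\lambda\mapsto P_{h^\lambda}(\xi)$ is norm continuous and decays exponentially in $\max_j|\log\lambda_j|$. Moreover
\begin{equation}\label{prod}
P_{f^0}(\xi_0)\cdots P_{f^n}(\xi_n)=\int_{\Gamma^n}\lambda_1^{i\xi_1}\cdots\lambda_n^{i\xi_n}\,P_{h^\lambda}(\xi_0+\dots+\xi_n)\dx\lambda .
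\end{equation}
\end{enumerate}
\begin{proof}
a) Both $\|f_t^*f_s\|$ and $\|f_tf_s^*\|$ are at most $\|f\|(C_0\,\omega(t/s))^{1/2}$. The Cotlar--Stein lemma for integrals gives the stated bound for the integral over any compact subset of $\Gamma$. Any $g\in C_c^\infty(G)$ is the value at $\one$ of an element of $\cA_0\subset\cJ$, so $\|f_tg\|+\|gf_t\|\le C\omega(t)$ by \eqref{ao}. Strict convergence and continuity follow.

b) Put $\lambda_0=\one$. By \eqref{ao},
$$\|h^\lambda\|\le C\min_j\omega(\lambda_j/\lambda_{j-1})\le C\exp\big(-\tfrac\epsilon n\max_j|\log\lambda_j|\big).$$
Apply \eqref{ao} to the two middle factors of $(h^\lambda_t)^*h_s^{\lambda'}$ and of $h^\lambda_t(h_s^{\lambda'})^*$. We find that $h^\lambda$ is controlled by a constant independent of $\lambda$, and that $h^\lambda-h^{\lambda'}$ is controlled by a constant which is locally bounded in $(\lambda,\lambda')$. Decay and continuity now follow from a). For $g\in C_c^\infty(G)$, the function $f^0_{t_0}\cdots f^n_{t_n}g$ is absolutely integrable on $\Gamma^{n+1}$, by \eqref{ao} again. Fubini's theorem and the substitution $t_j=\lambda_jt_0$ give \eqref{prod}.
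\end{proof}
\end{lemma}

\begin{theorem}\label{psi}
The norm closure $\Psi$ of $\{P_f;\ f\in\cJ\}$ in the multiplier algebra $\cM(B)$ is a unital $C^*$-algebra containing $B$. On the subspace $\xi_0+\dots+\xi_n=0$, the product \eqref{prod} is a $\Psi$-valued function which is $C^\infty$ for the norm.
\begin{proof}
We have $P_f^*=P_{f^*}$, and $\Psi$ is an algebra by \eqref{prod}. Proposition \ref{algebra}.c) says that $P_\rho=1$. The $P_f$ with $f\in\cA_0$ exhaust $C_c^\infty(G)$. Exponential decay allows us to differentiate \eqref{prod} under the integral sign.
\end{proof}
\end{theorem}

The next proposition shows that $J$ cannot be enlarged.

\begin{proposition}\label{max}
The ideal $J$ is the closure of the set of $f\in A$ such that $\int_Kf_t^*f_t\dx t$ is bounded independently of the compact set $K\subset\Gamma$.
\begin{proof}
Elements of $\cJ$ have this property by Lemma \ref{products}. Conversely, if $f$ has it, then $\int_K\alpha_\lambda(f^*f)\dx\lambda$ is bounded in $A$. Since $\partial_\mu\cA\subset\cJ_\mu$, the $\mu$-th factor of $\Gamma$ acts trivially on $A/\overline{\cJ_\mu}$. Take for $K$ the product of $[1,R]$ in that factor with a fixed cube in the others, and let $R\to\infty$. The image of $f^*f$ in this quotient must vanish. Thus $f\in\bigcap_\mu\overline{\cJ_\mu}$. This intersection is the closure of $\cJ_1\cdots\cJ_k\subset\cJ$.
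\end{proof}
\end{proposition}

\begin{remarks}\label{compare}
\begin{enumerate}
\item Let $k=1$ and $d_j=1$ for all $j$. The exponential map extends to a submersion from $\U$ to the adiabatic groupoid $G_{ad}^+$, whose image contains the fiber over $t=0$. Hence $\cA=C_c^\infty(G_{ad}^+)$, and $A=C^*(G_{ad}^+)$ by \cite[Lemma 4.1]{DS}. The image of $J$ in $C_0(\gA^*G)$ is the ideal of the zero section, so $J$ is the ideal $J(G)$ of \cite{DS}.

In an exponential chart, $f\in\cJ$ is given modulo $\cA_0$ by a function $\varphi\in C_c^\infty(\gA G\times\R_+)$ whose fiberwise Fourier transform satisfies $\hat\varphi(x,0,0)=0$. As in \cite[Theorem 3.7]{DS}, $P_f$ has the symbol $\int_0^\infty\hat\varphi(x,t\eta,t)\,dt/t$. For $|\eta|\ge1$ this is a smooth function of $(x,\eta/|\eta|,1/|\eta|)$, hence a classical symbol of order $0$. The principal parts $\int_0^\infty\hat\varphi(x,t\eta,0)\,dt/t$ are dense in $C(S^*\gA G)$, since test functions are dense in the Schwartz space. As $B\subset\Psi$, we get $\Psi=\Psi^*(G)$.

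\item Condition (F3) cannot be dropped. Take $G=\R$ and the single section $d/dx$, of degree $(1,1)$. Then $\cJ$ contains nonzero families with Fourier transform $\chi(t)h(t_1t_2\eta)$, where $\chi(0)=1$ and $h(0)=0$. The integral $\int|\chi(t)h(t_1t_2\eta)|^2\dx t$ grows like $\log\eta$ as $\eta\to+\infty$.
\end{enumerate}
\end{remarks}

\section{The Hilbert module $\cE$}

\subsection{Completion of $\cJ$}

Let $\cH$ be the Hilbert $B$-module $L^2(\Gamma)\otimes B$. For $f\in J$ and $\lambda\in\Gamma$, put $(\pi(f)\zeta)_t=f_t\zeta_t$ and $(U_\lambda\zeta)_t=\zeta_{\lambda t}$. This covariant pair is the regular representation induced from evaluation at $\one$. The representations induced from the other evaluations are unitarily equivalent to it. Since the evaluations form a faithful family and $\Gamma$ is amenable, we may identify $J\rtimes\Gamma$ with its image in $\mathcal L(\cH)$.

For $f\in\cJ$ and $b\in C_c^\infty(G)$, put $\Lambda_fb=(f_tb)_{t\in\Gamma}$. Then $\langle\Lambda_fb|\Lambda_gb'\rangle=b^*P_{f^*g}b'$. So $\Lambda_f$ extends to an element of $\mathcal L(B,\cH)$, whose adjoint is $\zeta\mapsto\int f_t^*\zeta_t\dx t$ on compactly supported $\zeta$. We have
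\begin{equation}\label{inner}
\Lambda_f^*\Lambda_g=P_{f^*g},\qquad\Lambda_f\Lambda_g^*=\int_\Gamma\pi\big(f\alpha_\lambda(g^*)\big)U_\lambda\dx\lambda .
\end{equation}
By \eqref{ao}, the function $\lambda\mapsto f\alpha_\lambda(g^*)$ is in $L^1(\Gamma,J)$, so $\Lambda_f\Lambda_g^*\in J\rtimes\Gamma$. Let $\cE$ be the norm closure of $\{\Lambda_f;\ f\in\cJ\}$.

\begin{proposition}\label{module}
With $\langle\zeta|\zeta'\rangle=\zeta^*\zeta'$, the space $\cE$ is a full Hilbert $\Psi$-module, and $\cK(\cE)$ is a closed ideal of $J\rtimes\Gamma$.
\begin{proof}
If $f$ is controlled by $C_0$, the second formula in \eqref{inner} gives
$$\|\Lambda_f\|^2\le C_0^{1/2}\|f\|\int\omega^{1/2}\dx\lambda .$$
As in Lemma \ref{products}.b), it follows that $\lambda\mapsto\Lambda_{f\alpha_\lambda(g)}$ is norm continuous and integrable. Its integral is $\Lambda_fP_g$, as one checks on $C_c^\infty(G)$. Thus $\cE\Psi\subset\cE$. The module is full because, by \eqref{prod},
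$$1=P_\rho P_\rho=\int\Lambda_\rho^*\Lambda_{\alpha_\lambda(\rho)}\dx\lambda .$$
The algebra $\cK(\cE)$ is the closed span of $\cE\cE^*$, which lies in $J\rtimes\Gamma$. It is an ideal since $\pi(f)\Lambda_g=\Lambda_{fg}$ and $U_\lambda\Lambda_g=\Lambda_{\alpha_\lambda(g)}$.
\end{proof}
\end{proposition}

\subsection{Computation of $\cK(\cE)$}

The following statement does not involve groupoids.

\begin{proposition}\label{sat}
Let $\alpha$ be a continuous action of $\Gamma$ on a $C^*$-algebra $J$. Let $\cJ\subset J$ be a dense invariant $*$-subalgebra such that the functions $\lambda\mapsto f\alpha_\lambda(g)$, for $f,g\in\cJ$, are integrable. Let $I$ be a closed ideal of $J\rtimes\Gamma$ containing these functions. If $I$ is Morita equivalent to a unital $C^*$-algebra, then $I=J\rtimes\Gamma$.
\begin{proof}
Write $I=\cK(\cE)$, where $\cE$ is a full Hilbert module over a unital algebra. There are $\zeta_1,\dots,\zeta_n\in\cE$ with $\sum\langle\zeta_i|\zeta_i\rangle=1$. The rank one operators $\zeta_i\langle\zeta_j|\,\cdot\,\rangle$ are the entries of a projection $p$, which generates $M_n(I)$ as an ideal of $M_n(J\rtimes\Gamma)$.

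Let $\hat\alpha$ be the dual action of $\R^k$. For small $\xi$ we have $\|\hat\alpha_\xi(p)-p\|<1$. The two projections are then equivalent, so they generate the same ideal. Hence $\hat\alpha_\xi(I)=I$ for small $\xi$, and therefore for all $\xi$.

Thus $I$ contains the functions $\lambda\mapsto\lambda^{i\xi}f\alpha_\lambda(g)$. By Fourier inversion, it contains $\lambda\mapsto h(\lambda)f\alpha_\lambda(g)$ for all $h\in C_c^\infty(\Gamma)$. For each $\lambda$, the products $f\alpha_\lambda(g)$ span the dense subspace $\cJ^2$ of $J$. By partitions of unity, these functions span a dense subspace of $L^1(\Gamma,J)$.
\end{proof}
\end{proposition}

\begin{theorem}\label{morita}
We have $\cK(\cE)=J\rtimes\Gamma$. Let $\cI$ be an invariant $*$-ideal of $\cJ$. Under this Morita equivalence, $\overline\cI\rtimes\Gamma$ corresponds to the closure $\Psi(\cI)$ of $\{P_f;\ f\in\cI\}$.
\begin{proof}
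The equality follows from Theorem \ref{psi} and Propositions \ref{module} and \ref{sat}. The ideal of $\Psi$ corresponding to $\overline\cI\rtimes\Gamma$ is the closed span of the elements $\Lambda_g^*\pi(f)\Lambda_{g'}=P_{g^*fg'}$, with $f\in\cI$ and $g,g'\in\cJ$. It is contained in $\Psi(\cI)$. Conversely, for $f\in\cI$, formula \eqref{prod} writes $P_f=P_\rho P_fP_\rho$ as a norm convergent integral of such elements.
\end{proof}
\end{theorem}

Taking $\cI=\cA_0$, we see that $J_0\rtimes\Gamma$ corresponds to $B$. Taking $\cI=t_\mu\cJ$ gives the ideal of operators of negative order in the $\mu$-th parameter.

\subsection{Imaginary orders and stability of $\cE$}

The next lemma provides a substitute for the imaginary powers of an elliptic operator. Its construction is a product formula of Chernoff type.

\begin{lemma}\label{powers}
Fix $\mu$, and let $P(s)=P_\rho(0,\dots,s,\dots,0)$, with $s\in\R$ in the $\mu$-th place. Then $P(s/n)^n$ converges in norm as $n\to\infty$, locally uniformly in $s$. The limit $D_\mu(s)$ is a strictly continuous one-parameter group of unitary multipliers of $B$.
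\begin{proof}
We have $P(0)=1$ and $P(s)^*=P(-s)$. By Theorem \ref{psi}, $P(s)P(-s)\to1$ in norm as $s\to0$. So $P(s)$ is invertible for small $s$, with bounded inverse. By the same theorem, $\big(P(s)P(s')-P(s+s')\big)P(-s-s')$ is a smooth function of $(s,s')$, and it vanishes on both axes. Hence, for small $s,s'$,
\begin{equation}\label{almost}
\|P(s)P(s')-P(s+s')\|\le C|ss'| .
\end{equation}
Taking $s'=-s$ gives $\|P(s)^{\pm1}\|\le e^{Cs^2}$ for small $s$, after enlarging $C$. Apply \eqref{almost} to the pairs $(s/n,js/n)$ for $1\le j<n$ and telescope. We obtain $\|P(s/n)^n-P(s)\|\le C's^2$ for small $s$ and all $n$.

Now let $s$ lie in a bounded set and let $n$ be large. For every $n'$, the operators $P(s/n)$ and $P(s/nn')^{n'}$ have norm at most $e^{Cs^2/n^2}$ and differ by at most $C's^2/n^2$. Their $n$-th powers therefore differ by $O(1/n)$. This proves convergence.

The limit is strictly continuous. It is unitary because $\|P(s/n)^{\pm n}\|\le e^{Cs^2/n}$. By construction $D_\mu(-s)=D_\mu(s)^*$ and $D_\mu(js)=D_\mu(s)^j$ for $j\in\N$. So the group law holds on $\mathbb Q$, and on $\R$ by continuity.
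\end{proof}
\end{lemma}

Put $D(\xi)=D_1(\xi^1)\cdots D_k(\xi^k)$. Give $P_f(\xi)$ and $D(\xi)$ the order $\xi$, give $D(\xi)^*$ the order $-\xi$, and give elements of $\Psi$ the order $0$. Formula \eqref{prod} and the locally uniform approximation of Lemma \ref{powers} show:
\begin{itemize}
\item[$(*)$] a product of such factors with total order $\xi$ lies in the norm closure of $\{P_f(\xi);\ f\in\cJ\}$;
\item[$(**)$] a product with total order $0$ depends norm continuously on the orders of its factors.
\end{itemize}
In particular,
$$\beta_\xi(a)=D(\xi)aD(\xi)^*,\qquad w(\xi,\eta)=D(\xi)D(\eta)D(\xi+\eta)^*$$
define a continuous twisted action of $\R^k$ on $\Psi$, in the sense of \cite{PR}. For $k=1$ we have $w=1$.

\begin{lemma}\label{dense}
For $f\in\cJ$, the functions $\tilde f(\xi)=P_f(\xi)D(\xi)^*$ and $\check f(\xi)=D(\xi)^*P_f(\xi)$ are continuous and rapidly decreasing from $\R^k$ to $\Psi$. The $\tilde f$ are dense in $L^1(\R^k,\Psi)$, and the $\check f$ are dense in $L^2(\R^k)\otimes\Psi$.
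\begin{proof}
Continuity is $(**)$. Rapid decay follows from $\partial_\mu\cJ\subset\cJ$ and $P_{\partial_\mu f}(\xi)=-i\xi^\mu P_f(\xi)$. Since $P_{\alpha_\lambda f}(\xi)=\lambda^{-i\xi}P_f(\xi)$, both closures are stable under multiplication by characters, hence by $C_c^\infty(\R^k)$. For $a\in\Psi$, property $(*)$ applies to $aD(\xi)$ and $D(\xi)a$. So for each $\xi$ the values $\tilde f(\xi)$, and likewise the values $\check f(\xi)$, are dense in $\Psi$. A partition of unity concludes the proof.
\end{proof}
\end{lemma}

\begin{theorem}\label{stable}
\begin{enumerate}
\item The map $\Lambda_f\mapsto(2\pi)^{-k/2}\check f$ extends to an isomorphism of Hilbert modules $\cE\simeq L^2(\R^k)\otimes\Psi$.
\item The formula $\Theta(\varphi)_t=\int_{\R^k}\varphi(\xi)D(\xi)\,t^{-i\xi}\,d\xi$, for $\varphi\in L^1(\R^k,\Psi)$, extends to an isomorphism $\Psi\rtimes_{\beta,w}\R^k\to J$ which carries the dual action to $\alpha$.
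\end{enumerate}
\begin{proof}
a) Apply Plancherel's formula to $t\mapsto f_tb$ and $t\mapsto g_tb'$, with $b,b'\in C_c^\infty(G)$. This gives $\int\check f(\xi)^*\check g(\xi)\,d\xi=(2\pi)^kP_{f^*g}$. The map thus preserves inner products, and its range is dense by Lemma \ref{dense}.

b) By the definition of $(\beta,w)$, the map $\Theta$ is a contractive $*$-homomorphism from the twisted convolution algebra $L^1(\R^k,\Psi)$ to the bounded functions $\Gamma\to\cM(B)$. It satisfies $\alpha_\lambda\Theta(\varphi)=\Theta(\lambda^{-i\xi}\varphi)$. Fourier inversion gives $\Theta(\tilde f)=(2\pi)^kf$. By Lemma \ref{dense}, the image of $\Theta$ is a dense subalgebra of $J$.

It remains to compare norms. The unitary map $\zeta\mapsto\zeta'$, with $\zeta'(\xi)=(2\pi)^{-k/2}D(\xi)\int t^{-i\xi}\zeta_t\dx t$, identifies $\cH$ with $L^2(\R^k)\otimes B$. It transforms $\pi(\Theta(\varphi))$ into the operator sending $\zeta'$ to
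$$\xi\longmapsto\int\beta_\xi(\varphi(\eta))\,w(\xi,\eta)\,\zeta'(\xi+\eta)\,d\eta .$$
This is the regular representation induced from the faithful representation $\Psi\subset\cM(B)$. For an amenable group, such a representation is faithful on the twisted crossed product \cite[Theorem 3.11]{PR}.
\end{proof}
\end{theorem}

\begin{corollary}
There is an isomorphism $J\rtimes\Gamma\simeq\Psi\otimes\cK$ which maps $\overline\cI\rtimes\Gamma$ onto $\Psi(\cI)\otimes\cK$ for every invariant $*$-ideal $\cI$ of $\cJ$. In particular $K_i(\Psi)\simeq K_{i+k}(J)$.
\begin{proof}
Combine Theorems \ref{morita} and \ref{stable}.a). The last claim follows from Connes' isomorphism $K_i(A\rtimes\R)\simeq K_{i+1}(A)$ \cite{Co}, applied $k$ times.
\end{proof}
\end{corollary}

This completes the proof of parts a), b) and c) of the main theorem.

\subsection{The twist cannot be removed}

Let $G$ be the three dimensional Heisenberg group. The basis $X$, $Y$, $Z=[X,Y]$ of its Lie algebra, with degrees $(1,0)$, $(0,1)$, $(1,1)$, is a $2$-filtration.

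\begin{proposition}
For this filtration, there is no strictly continuous unitary representation $V$ of $\R^2$ in $\cM(J)$ with $\alpha_\lambda(V(\xi))=\lambda^{-i\xi}V(\xi)$. In particular, $\alpha$ is not the dual action on an untwisted crossed product.
\begin{proof}
Let $\delta_\lambda$ be the automorphism of $B$ which multiplies $L_X$, $L_Y$, $L_Z$ by $\lambda_1$, $\lambda_2$, $\lambda_1\lambda_2$. On the generators of $\cA$, one sees that $\ev_0(f)=\lim_{t\to0}\delta_t^{-1}(f_t)$ defines a surjective morphism $A\to B$ with $\ev_0\circ\alpha_\lambda=\delta_\lambda\circ\ev_0$. The ideal $J'=\ev_0(J)$ contains $(L_Xg)(L_Yg')$ for all $g,g'\in C_c^\infty(G)$.

Let $\varpi$ be the Schr\"odinger representation on $L^2(\R)$, with $\varpi(L_X)=d/dy$ and $\varpi(L_Y)=iy$. Let $\chi$ be the character with $\chi(L_X)=\chi(L_Y)=i$. Neither vanishes on $J'$, so both extend to $\cM(J')$. Fix a unit vector $\psi\in C_c^\infty(\R)$. As $\lambda\to0$, the coefficients of $\varpi\circ\delta_{(\lambda,\lambda)}$ at the vectors $e^{iy/\lambda}\psi(y-1/\lambda)$ converge to $\chi$, locally uniformly on $G$. Hence
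\begin{equation}\label{limit}
|\chi(b)|\le\liminf_{\lambda\to0}\|\varpi(\delta_{(\lambda,\lambda)}b)\|\qquad(b\in B).
\end{equation}

Suppose that $V$ exists, and denote also by $V$ its image in $\cM(J')$. We have $\varpi\circ\delta_{(\lambda,1/\lambda)}=\Ad R_\lambda\circ\varpi$, where $R$ is the unitary dilation group of $L^2(\R)$. Therefore $R_\lambda$ and $\varpi(V(s,0))$ satisfy the Weyl relations. Since $R$ is the sum of two copies of the regular representation of $\R_+^*$, the Stone--von Neumann theorem shows that the commutant of this pair is isomorphic to $M_2(\mathbb C)$. The group $\varpi(V(s,s))$ lies in this commutant, so its spectrum has at most two points.

Let $\Upsilon:C_0(\R)\to\cM(J')$ be the nondegenerate morphism such that $V(s,s)$ is the image of $x\mapsto e^{isx}$. Then $\delta_{(\lambda,\lambda)}\Upsilon(h)=\Upsilon(h(\cdot-2\log\lambda))$. For $h$ with compact support, it follows that $\varpi(\delta_{(\lambda,\lambda)}\Upsilon(h))=0$ when $\lambda$ is small. By \eqref{limit}, $\chi(\Upsilon(h)b)=0$ for all such $h$ and all $b\in J'$. As $\Upsilon$ is nondegenerate, $\chi$ vanishes on $J'$, a contradiction.
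\end{proof}
\end{proposition}

\end{document}
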